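\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\hypersetup{linktocpage}

\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\U}{\Upsilon}
\newcommand{\ba}{\mathcal{G}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bA}{\mathbb A}
\newcommand{\bE}{\mathbb E}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Lm}{\Lambda_{\max}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
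\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{Maximal invariant reductions of parabolic geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gregorovi\v c and Zalabov\'a used generalized symmetries to reduce non--flat homogeneous parabolic geometries to Cartan geometries modelled on opposite parabolic subgroups. We determine exactly which reductions of this kind are preserved by a given group of automorphisms of a regular parabolic geometry. In the homogeneous case the answer is a linear condition on the isotropy algebra. For many types of geometries we then show that the harmonic curvature forces the reductions, with no generalized symmetry present. In particular, every non--spherical homogeneous Levi non--degenerate CR structure of hypersurface type, of any signature, has an invariant Weyl structure.
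\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We use the language of parabolic geometries from \cite{parabook} and, as far as possible, the notation of \cite{GZ}. Throughout, $(\ba\to M,\om)$ is a regular parabolic geometry of type $(G,P)$ on a connected manifold, and $\fg$ is a simple real Lie algebra with Killing form $B$. Complex simple Lie algebras are regarded as real ones. Normality, homogeneity and non--flatness are assumed only where this is stated.

Let $\Xi$ be the set of simple restricted roots defining $\fp$. We write $\fg=\bigoplus\fg_j$ for the grading by $\Xi$--height, $\fg^j=\bigoplus_{l\geq j}\fg_l$ for the filtration, and $P=G_0\ltimes\exp(\fp_+)$.
\begin{itemize}
\item For $\alpha_i\in\Xi$, let $E_i$ be the element of the center of $\fg_0$ that measures the $\alpha_i$--height. Let $V_i\subset\fg_1$ be the irreducible $\fg_0$--module on which $\ad_{E_i}$ is the identity. Thus $\fg_1=\bigoplus V_i$. We put $\lambda_i:=B(E_i,\cdot)|_\fp$.
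\item For $\Lambda\subset\Xi$, the element $E_\Lambda:=\sum_{\alpha_i\in\Lambda}E_i$ gives the decomposition $\fg=\fg_{\Lambda,-}\oplus\fg_{\Lambda,0}\oplus\fp_{\Lambda,+}$. We put $\fp_\Lambda:=\fg_{\Lambda,0}\oplus\fp_{\Lambda,+}$ and $\fq_\Lambda:=\fg_{\Lambda,-}\oplus\fg_{\Lambda,0}$, and $Q_\Lambda$ is the normalizer of $\fq_\Lambda$ in $G$.
\end{itemize}
We assume that $G_0$ preserves each $V_i$, which is automatic for connected $G$. If $G_0$ permutes these modules, Sections \ref{s2}--\ref{s4} remain valid with $G_0$--orbits in $\Xi$ in place of single roots.

\begin{defn}
A \emph{$\Lambda$--reduction} is a principal subbundle $\ba_\Lambda\subset\ba$ with structure group $Q_\Lambda\cap P$.
\end{defn}

A $\Xi$--reduction is a Weyl structure. The question is for which $\Lambda$ a given group of automorphisms preserves some $\Lambda$--reduction.

Fix $u_0\in\ba$ over $x_0\in M$. If a Lie group $K$ of automorphisms is transitive on $M$, with stabilizer $H$ of $x_0$, then the geometry is described by an extension $(\alpha,\iota)$, see \cite[Sections 1.5.15--16]{parabook}. Here $\iota:H\to P$ is given by $h(u_0)=u_0\iota(h)$. The map $\alpha:\fk\to\fg$ is linear and $H$--equivariant, extends $d\iota$, and induces an isomorphism $\fk/\fh\to\fg/\fp$. The curvature at $u_0$ is
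\begin{equation}\label{curv}
\ka(\alpha X,\alpha Y)=[\alpha X,\alpha Y]-\alpha[X,Y].
\end{equation}
We denote by $[H,\fk]$ the linear span of all $\Ad_hX-X$ with $h\in H$ and $X\in\fk$. It equals $[\fh,\fk]$ if $H$ is connected.

For $s\in Z(G_0)$, an \emph{$s$--symmetry} at $x_0$ is an automorphism $\phi$ with $\phi(u)=us$ for some $u$ over $x_0$. These are the \emph{generalized symmetries}. For $K=\Aut(\ba,\om)$, Gregorovi\v c and Zalabov\'a \cite{GZ} consider two subsets of $\Xi$.
\begin{itemize}
\item $\Phi$ consists of those $\alpha_i$ for which some element of $\alpha(\fh)\cap\fp_+$ has a non--zero component in $V_i$.
\item $\Theta$ consists of those $\alpha_i$ for which $\Ad_s$ is the identity on $V_i$ whenever an $s$--symmetry exists.
\end{itemize}
Their main result \cite[Theorem 1.3]{GZ} gives an invariant $\Lambda$--reduction for every $\Lambda\subset\Xi-\Phi-\Theta$ on a normal, non--flat, homogeneous geometry. The proof uses classification tables, and the result is empty without a non--trivial generalized symmetry. They note that larger sets $\Lambda$ can occur and leave the bound undetermined \cite[Remark 1]{GZ}. Their later work \cite{GZ3} replaces homogeneity by a symmetry at every point and a rigidity condition on the harmonic curvature $\ka_H$.

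We need two more sets, both defined by the curvature. The complexification of $V_i$ is a sum of one or two irreducible modules $V_\beta$, indexed by crossed simple roots $\beta$ of $\fg_\C$. We say that these roots \emph{lie over} $\alpha_i$. If there are two, they are complex conjugate. Let $\fp^\beta\supset\fp_\C$ be the parabolic subalgebra obtained by removing the cross at $\beta$, and let $\fn^\beta$ be its nilradical.
\begin{itemize}
\item For a normal geometry, $\Psi$ is the largest subset of $\Xi$ such that $\ka_H$ vanishes whenever one argument lies in $\fp_{\Xi-\Psi}$. It describes the local twistor spaces, see \cite{Cap}.
\item $\Gamma$ consists of those $\alpha_i$ for which $\ka(\fp^\beta,\fp^\beta)\subset\fn^\beta$ holds for the roots $\beta$ over $\alpha_i$.
\end{itemize}
For real $\beta$, the last condition says that the distribution given by $\fp^\beta$ is integrable and that its leaves inherit flat geometries. Lemma \ref{harm} shows how to verify it on $\ka_H$.

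\begin{thm}\label{main}
For every group $A$ of automorphisms of $(\ba\to M,\om)$, there is a set $\Lm(A)\subset\Xi$ such that an $A$--invariant $\Lambda$--reduction exists if and only if $\Lambda\subset\Lm(A)$. If $K$ is a transitive Lie group of automorphisms, then
\begin{equation}\label{formula}
\Lm(K)=\{\alpha_i\in\Xi:\ \lambda_i\circ\alpha\text{ vanishes on }\fh\cap[H,\fk]\},
\end{equation}
and the following inclusions hold.
\begin{enumerate}
\item If $K=\Aut(\ba,\om)$, then $\Xi-\Phi-\Theta\subset\Lm(K)$.
\item If $\om$ is normal, then $\Gamma-\Psi\subset\Lm(K)$.
\end{enumerate}
Every $A$--invariant $\Lambda$--reduction carries an $A$--invariant Cartan connection $\om^\Lambda$ of type $(Q_\Lambda,Q_\Lambda\cap P)$ with these properties.
\begin{enumerate}
\item[(a)] It induces the same underlying structure as $\om$, including the finer structure in the projective and contact projective cases.
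\item[(b)] If $\om$ is normal, $A=\Aut(\ba,\om)$, and $\fg$ is neither $\mathfrak{sl}(2,\R)$ nor $\mathfrak{sl}(2,\C)$, then $\Aut(\ba_\Lambda,\om^\Lambda)=A$.
\item[(c)] It splits $A$--invariantly as $\om^\Lambda_-+\om^\Lambda_0$ with values in $\fg_{\Lambda,-}\oplus\fg_{\Lambda,0}$. This gives an invariant decomposition $TM=T^{\Lambda,-}M\oplus VM$ into the bundles associated to $\fg_{\Lambda,-}$ and $\fg_{\Lambda,0}/(\fg_{\Lambda,0}\cap\fp)$, and an invariant linear connection on $T^{\Lambda,-}M$.
\end{enumerate}
\end{thm}
\begin{proof}
The set $\Lm(A)$ is constructed in Corollary \ref{max}, and \eqref{formula} is Proposition \ref{crit}. Inclusion (1) is contained in Proposition \ref{center}, and inclusion (2) in Theorem \ref{leaves}. Claims (a)--(c) follow from Proposition \ref{reduced}.
\end{proof}

Formula \eqref{formula} is thus the optimal bound for $\Lambda$. Inclusion (1) gives the reductions of \cite{GZ} without normality, non--flatness or classification. Inclusion (2) uses no generalized symmetries at all.

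\begin{example}
Consider homogeneous path geometries with $\fg=\mathfrak{sl}(n+1,\R)$, $n\geq3$, and $\Xi=\{\alpha_1,\alpha_2\}$. Suppose that the harmonic torsion and the harmonic curvature are both non--zero. Then $\alpha_1\in\Theta$ by \cite[Example 4]{GZ}. So the set $\Xi-\Phi-\Theta$ is at most $\{\alpha_2\}$, and it is empty unless a non--trivial generalized symmetry exists. On the other hand, $\Psi=\emptyset$, and we will see that $\Gamma=\Xi$. Hence such a geometry always has an invariant Weyl structure.
\end{example}

The following application is proved in Section \ref{s6}.

\begin{cor}\label{CR}
Every non--spherical homogeneous Levi non--degenerate (integrable) CR structure of hypersurface type has a Weyl structure invariant under all its automorphisms. The stabilizer of a point acts linearly in suitable normal coordinates of the Cartan geometry.
\end{cor}

For non--spherical real analytic hypersurfaces that need not be homogeneous, Kruzhilin and Loboda \cite{KL} linearized the stability group in definite signature. Ezhov \cite{Ezhov} showed that this is impossible in general. Corollary \ref{CR} holds in all signatures.

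\begin{rem}\label{open}
The strongest statement suggested by (2) is that $\Xi-\Psi\subset\Lm(K)$ for \emph{every} normal homogeneous geometry. We prove this when $\Gamma=\Xi$, which covers the types in Corollary \ref{types}. We neither prove nor disprove it in general. In particular, (2) says nothing about non--flat real projective or conformal structures. For those we only have \eqref{formula} and the criteria of Section \ref{s4}; see \cite{LMZ} for a classification in the Lorentzian conformal case. The set $\Psi$ cannot be omitted from (2), see Example \ref{exB}.
\end{rem}

{\bf Outline of the article.}
Section \ref{s2} shows that the first order part of a reduction extends canonically to a reduction. Section \ref{s3} describes the reduced geometry. Section \ref{s4} proves \eqref{formula} and treats generalized symmetries. Section \ref{s5} proves inclusion (2) and gives a geometric test for all roots in $\Gamma$. Section \ref{s6} applies this to particular structures. Appendix \ref{ApA} collects what we need about the harmonic curvature.

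\section{Reductions and their first order parts}\label{s2}

The orbit of $E_\Lambda$ under $P$ is the affine space $E_\Lambda+\fp_{\Lambda,+}$, and the stabilizer is $Q_\Lambda\cap P$. Therefore $\Lambda$--reductions correspond to $P$--equivariant functions
$$e:\ba\to E_\Lambda+\fp_{\Lambda,+},\qquad \ba_\Lambda=e^{-1}(E_\Lambda).$$
Consider the quotient affine $P$--spaces
$$\bA_\Lambda:=(E_\Lambda+\fp_{\Lambda,+})/(\fp_{\Lambda,+}\cap\fg^2),\qquad \bA_i:=\bA_{\{\alpha_i\}}.$$
We identify $\bA_i$ with $E_i+V_i$. The element $g_0\exp(Z)\in P$ then acts by
\begin{equation}\label{action}
E_i+v\mapsto E_i+\Ad_{g_0}(v-Z^{(i)}),
\end{equation}
where $Z^{(i)}$ is the $V_i$--component of $Z$. The same computation gives $\bA_\Lambda=\prod_{\alpha_i\in\Lambda}\bA_i$ as a $P$--space.

\begin{defn}
The \emph{first order part} of $e$ is the induced section of $\ba\times_P\bA_\Lambda$.
\end{defn}

We recover $e$ from its first order part by normalizing a curvature. Two known ideas serve as models. One is the description of Weyl structures by connections on a bundle of scales \cite[Section 5.1]{parabook}. The other is the extension of a partial connection on a contact manifold to a connection, see for instance \cite{EN}.

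The one--form $\vartheta_e:=B(e,\om)$ on $\ba$ is $P$--invariant. On the fundamental field of $Y\in\fp$ it has the constant value $B(E_\Lambda,Y)$. So $d\vartheta_e$ descends to $M$, and we view it as an equivariant function $\ba\to\wedge^2\fp_+$. The map
$$b:\wedge^2\fp_+\to\fg^2,\qquad b(Z\wedge W)=[Z,W],$$
is $P$--equivariant and preserves homogeneity. Hence
$$N(e):=[e,b(d\vartheta_e)]:\ba\to\fp_{\Lambda,+}\cap\fg^2$$
is equivariant. We call $e$ \emph{normalized} if $N(e)=0$.

From now on, $\si$ is a Cartan involution of $\fg$ with $\si E_i=-E_i$ for all $i$, and $\langle X,Y\rangle:=-B(X,\si Y)$.

\begin{lem}\label{change}
For each $j\geq2$ there is a $G_0$--equivariant linear automorphism $T_j$ of $\fp_{\Lambda,+}\cap\fg_j$ with the following property. If $\U:\ba\to\fp_{\Lambda,+}\cap\fg^j$ is equivariant, with component $\U_j$ in $\fg_j$, then
$$N(e+\U)-N(e)\equiv T_j\U_j\mod\fg^{j+1}.$$
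\end{lem}
\begin{proof}
View $\U$ as a one--form on $M$, so that $d\vartheta_{e+\U}=d\vartheta_e+d\U$. Let $\xi$ and $\eta$ be sections of $T^pM$ and $T^qM$, where $p,q<0$ and $p+q\geq-j$. The form $\U$ vanishes on $T^{-j+1}M$, which contains $\xi$ and $\eta$. Thus $d\U(\xi,\eta)=-\U([\xi,\eta])$. By regularity, $d\U$ has homogeneity at least $j$, and its component of homogeneity $j$ is $(X,Y)\mapsto-B(\U_j,[X,Y])$.

Choose an orthonormal basis $X_a$ of $\fg_-$ consisting of homogeneous elements. The $B$--dual basis of $\fp_+$ is $Z^a=-\si X_a$. We obtain $b(d\U)\equiv-D_j\U_j$ modulo $\fg^{j+1}$, where
$$D_jZ:=\sum_{a<a'}B(Z,[X_a,X_{a'}])\,[Z^a,Z^{a'}],\qquad Z\in\fg_j.$$
This is a $G_0$--equivariant endomorphism of $\fg_j$, and
$$\langle Z,D_jZ\rangle=-\sum_{a<a'}B(Z,[X_a,X_{a'}])^2.$$
Since $\fg_{-j}\subset[\fg_-,\fg_-]$, the map $D_j$ is invertible. It commutes with $\ad_{E_\Lambda}$, so $T_j:=-\ad_{E_\Lambda}\circ D_j$ is an automorphism of $\fp_{\Lambda,+}\cap\fg_j$. Finally,
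$$N(e+\U)-N(e)=[\U,b(d\vartheta_{e+\U})]+[e,b(d\U)].$$
The first term lies in $\fg^{j+2}$, and the second is congruent to $T_j\U_j$.
\end{proof}

\begin{thm}\label{lift}
Every smooth section of $\ba\times_P\bA_\Lambda$ is the first order part of exactly one normalized $\Lambda$--reduction. This correspondence commutes with restriction to open subsets and with local automorphisms.
\end{thm}
\begin{proof}
Affine bundles have global sections, so the given section is the first order part of some $e$. Suppose that $N(e)$ has values in $\fg^j$ for some $j\geq2$. This holds for $j=2$. The group $P$ acts on $(\fp_{\Lambda,+}\cap\fg^j)/(\fp_{\Lambda,+}\cap\fg^{j+1})$ through $G_0$, so $T_j$ defines an automorphism of the associated bundle. Choose an equivariant $\U$ with values in $\fp_{\Lambda,+}\cap\fg^j$ such that $T_j\U_j\equiv-N(e)$. Then $e+\U$ has the same first order part, and $N(e+\U)$ has values in $\fg^{j+1}$. After finitely many steps we reach $N=0$.

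If $e$ and $e+\U$ are normalized and have the same first order part, then $\U$ has values in $\fg^2$. Lemma \ref{change} gives $\U_j=0$ successively for all $j$. The last claim follows from this uniqueness, because $N$ is a local operator built only from $\om$.
\end{proof}

\begin{cor}\label{max}
Let $\Lm(A)$ be the set of all $\alpha_i\in\Xi$ for which $\ba\times_P\bA_i$ has a smooth $A$--invariant section. Then an $A$--invariant $\Lambda$--reduction exists if and only if $\Lambda\subset\Lm(A)$.
\end{cor}
\begin{proof}
The first order part of an invariant reduction is invariant. Conversely, invariant sections for all $\alpha_i\in\Lambda$ form an invariant section of $\ba\times_P\bA_\Lambda$. Its normalized reduction is invariant by Theorem \ref{lift}.
\end{proof}

The same proof applies to pseudogroups of local automorphisms.

\section{The reduced geometry}\label{s3}

The group $Q_\Lambda\cap P$ fixes $E_\Lambda$, so it preserves $\fg_{\Lambda,-}$, $\fg_{\Lambda,0}$ and $\fp_{\Lambda,+}$. For a $\Lambda$--reduction $\ba_\Lambda$, we decompose accordingly
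$$\om|_{T\ba_\Lambda}=\om^\Lambda_-+\om^\Lambda_0+\rho,\qquad\om^\Lambda:=\om^\Lambda_-+\om^\Lambda_0.$$
In the homogeneous case this is the construction of \cite[Section 2]{GZ}.

\begin{prop}\label{reduced}
The form $\om^\Lambda$ is a Cartan connection of type $(Q_\Lambda,Q_\Lambda\cap P)$. Every automorphism of $(\ba,\om)$ that preserves $\ba_\Lambda$ preserves $\om^\Lambda$, and claims (a) and (c) of Theorem \ref{main} hold. If $\om$ is normal and $\fg$ is neither $\mathfrak{sl}(2,\R)$ nor $\mathfrak{sl}(2,\C)$, then $\Aut(\ba_\Lambda,\om^\Lambda)$ is the stabilizer of $\ba_\Lambda$ in $\Aut(\ba,\om)$.
\end{prop}
\begin{proof}
The form $\om^\Lambda$ is equivariant and reproduces the generators of fundamental fields. If $\om^\Lambda(\xi)=0$, then $\om(\xi)\in\fp_{\Lambda,+}\subset\fp$. So $\xi$ is vertical in $\ba_\Lambda$, which forces $\om(\xi)\in\fg_{\Lambda,0}$ and $\xi=0$. A dimension count shows that $\om^\Lambda$ is a Cartan connection. The invariance of all three components is clear.

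The splitting of $\fq_\Lambda/(\fq_\Lambda\cap\fp)$ into $\fg_{\Lambda,-}$ and $\fg_{\Lambda,0}/(\fg_{\Lambda,0}\cap\fp)$ gives the decomposition of $TM$. The form $\om^\Lambda_0$ extends to a principal connection on the extension of $\ba_\Lambda$ to the stabilizer of $E_\Lambda$ in $G$. This group acts on $\fg_{\Lambda,-}$, and (c) follows.

The form $\rho$ extends to a horizontal equivariant one--form on $\ba$ with values in $\fp_{\Lambda,+}$. The Cartan connection of type $(G,P)$ induced by $\om^\Lambda$ is $\om-\rho$. It agrees with $\om$ up to terms of homogeneity at least two, and such terms do not affect the underlying structure \cite[Sections 3.1.10--16]{parabook}. This proves (a).

Now let $\om$ be normal. An automorphism of $(\ba_\Lambda,\om^\Lambda)$ extends to a bundle automorphism $\phi$ of $\ba$ preserving $\om-\rho$. Then $\phi^*\om$ is regular and normal, and $S:=\phi^*\om-\om=\phi^*\rho-\rho$ has values in $\fp_+$. Suppose that $S\neq0$, and let $S_l$ be its lowest non--zero homogeneous component. Then $l\geq2$. By \cite[Section 3.1.10]{parabook}, the two curvatures differ by $\partial S_l$ modulo higher homogeneity. Hence $\partial^*\partial S_l=0$, and therefore $\partial S_l=0$.

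For the algebras under consideration, $H^1(\fg_-,\fg)$ vanishes in homogeneities at least two \cite[Section 3.3.7]{parabook}. So at each point $S_l(X)=[X,Z]$ for some $Z\in\fg_l$. Taking $X=\si Z$ gives $[\si Z,Z]\in\fg_0\cap\fp_+=0$. But $B([\si Z,Z],E_\Xi)=l\langle Z,Z\rangle$, so $Z=0$. This contradiction shows that $\phi^*\om=\om$.
\end{proof}

\section{The maximal reduction and generalized symmetries}\label{s4}

Let $K$ be a transitive Lie group of automorphisms. Invariant sections of $\ba\times_P\bA_i$ correspond to fixed points of $\iota(H)$ in $\bA_i$. The next proof uses invariant linear forms on $\fk$ in the same way as Wang's description of invariant connections \cite{Wang}.

\begin{prop}\label{crit}
The following are equivalent.
\begin{enumerate}
\item $\alpha_i\in\Lm(K)$.
\item $H$ has a fixed point in $\bA_i$.
\item $\lambda_i\circ\alpha$ vanishes on $\fh\cap[H,\fk]$.
\end{enumerate}
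\end{prop}
\begin{proof}
The equivalence of (1) and (2) is the definition of $\Lm(K)$. If (1) holds, Corollary \ref{max} gives an $H$--fixed point $e_0\in E_i+\fp_{\{\alpha_i\},+}$. The linear form $B(e_0,\alpha(\cdot))$ on $\fk$ is $H$--invariant, so it vanishes on $[H,\fk]$. On $\fh$ it equals $\lambda_i\circ\alpha$. This gives (3).

If (3) holds, choose $\theta\in\fk^*$ that vanishes on $[H,\fk]$ and equals $\lambda_i\circ\alpha$ on $\fh$. We have $\fg=\alpha(\fk)+\fp$ and $\alpha^{-1}(\fp)=\fh$. So there is a unique linear form on $\fg$ that pulls back to $\theta$ and restricts to $\lambda_i$ on $\fp$. It is $H$--invariant, and its $B$--dual is an $H$--fixed point of $E_i+\fp_+$. Taking the $V_i$--component is a $P$--equivariant map $E_i+\fp_+\to\bA_i$, and (2) follows.
\end{proof}

Generalized symmetries are one source of fixed points. Their centrality in all of $G_0$ is not needed.

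\begin{prop}\label{center}
Let $K=\Aut(\ba,\om)$ be transitive, and let $H_0$ be the image of $\iota(H)$ in $G_0=P/\exp(\fp_+)$. Suppose that $\alpha_i\notin\Phi$ and that some $s$ in the center of $H_0$ has no non--zero fixed vector in $V_i$. Then $H$ has exactly one fixed point in $\bA_i$.

In particular, for each $\Lambda\subset\Xi-\Phi-\Theta$ there is exactly one invariant normalized $\Lambda$--reduction.
\end{prop}
\begin{proof}
We first show that $\iota(H)\cap\exp(\fp_+)$ acts trivially on $\bA_i$, cf. \cite[Lemma 3.6]{GZ2}. Otherwise, by \eqref{action}, it contains $\exp(Z)$ with $W:=Z^{(i)}\neq0$. The space $\alpha(\fk)$ is stable under $\Ad_{\exp Z}$, and hence under its logarithm $\ad_Z$. Choose $X\in\alpha(\fk)$ with $X\equiv\si W$ modulo $\fp$. Since $[V_j,\si V_i]=0$ for $j\neq i$, the element $[Z,X]\in\fp$ has $\fg_0$--component $Y:=[W,\si W]$, which is non--zero. So $[Z,[Z,X]]$ lies in $\alpha(\fk)\cap\fp_+=\alpha(\fh)\cap\fp_+$ and has $V_i$--component $[W,Y]$. As $\si Y=-Y$, we get $B([W,Y],\si W)=-\langle Y,Y\rangle\neq0$. This contradicts $\alpha_i\notin\Phi$.

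Thus $H$ acts on $\bA_i$ through $H_0$. The affine map given by $s$ has linear part $\Ad_s|_{V_i}$, so it has exactly one fixed point. Since $s$ is central in $H_0$, this point is fixed by $H_0$.

If $\alpha_i\notin\Theta$, there is an $s$--symmetry with $\Ad_s|_{V_i}$ different from the identity. Its image in $H_0$ is $s\in Z(G_0)$. The fixed vectors of $s$ form a proper submodule of the irreducible $G_0$--module $V_i$, so they vanish. The last claim now follows from Theorem \ref{lift}.
\end{proof}

\begin{rem}
We claim uniqueness only among normalized reductions. Without the normalization, any $H$--fixed vector of $\fp_{\Lambda,+}\cap\fg^2$ can be added to $e(u_0)$.
\end{rem}

\begin{cor}
If $K$ is connected and transitive and the Levi factor of $\fk$ is compact (for instance zero), then $\Lm(K)=\Xi$.
\end{cor}
\begin{proof}
We have $[H,\fk]\subset[\fk,\fk]$, and elements of $[\fk,\fk]$ act on $\fk$ with purely imaginary eigenvalues. For $Y\in\fh\cap[H,\fk]$, the $\fg_0$--component $Y_0$ of $\alpha(Y)$ therefore has purely imaginary eigenvalues on $\fg_-$. The real number $\lambda_i(\alpha Y)=2\,{\rm tr}_{\fg_-}(\ad_{E_i}\ad_{Y_0})$ is an integral combination of them, so it is zero.
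\end{proof}

Symmetries also give reductions without homogeneity. A \emph{smooth system of $s$--symmetries} assigns to each $x$ a local $s$--symmetry $S_x$ at $x$ such that the function $\hat s:\ba\to P$, defined by $S_x(u)=u\hat s(u)$ for $u$ over $x$, is smooth.

\begin{cor}
Let $S$ be a smooth system of $s$--symmetries, and let $\Lambda$ be the set of all $\alpha_i\in\Xi$ such that $\Ad_s$ is not the identity on $V_i$. There is a $\Lambda$--reduction invariant under all local automorphisms $\phi$ that satisfy $\phi S_x\phi^{-1}=S_{\phi(x)}$ for all $x$ in their domain.
\end{cor}
\begin{proof}
The unique fixed point of $\hat s(u)$ in $\bA_\Lambda$ depends smoothly and equivariantly on $u$. The resulting section is invariant because $\hat s\circ\phi=\hat s$. Apply Theorem \ref{lift}.
\end{proof}

Under the assumptions of \cite[Theorem 1.3]{GZ3}, the system $S$ is smooth and unique, so the reduction is preserved by all local automorphisms. That theorem gives an invariant Weyl connection if $\Ad_s$ has no eigenvalue $1$ on $\fg_-$, and further cases are classified there. By the corollary, it always suffices that $\Ad_s$ has no eigenvalue $1$ on $\fg_{-1}$.

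\section{The reduction given by the harmonic curvature}\label{s5}

Let $K$ be transitive, let $\alpha_i\in\Gamma$, and fix a root $\beta$ over $\alpha_i$. We relate fixed points in $\bA_i$ to the boundary of an open orbit in a complex flag variety. The argument is in the spirit of the theory of prehomogeneous spaces, and of the use of compact rational subvarieties to annihilate curvature, as in \cite{BM}.

Define $E_\beta$ and $\bA_\beta\cong E_\beta+V_\beta$ for $\fg_\C$ in the same way as $E_i$ and $\bA_i$. The complexification of $\bA_i$ is the product of the spaces $\bA_\beta$ for the roots over $\alpha_i$. Let $H'\subset H$ be the subgroup, of index at most two, that preserves $V_\beta$. Then
\begin{equation}\label{realcx}
H\text{ fixes a point of }\bA_i\iff H'\text{ fixes a point of }\bA_\beta.
\end{equation}
The implication from left to right follows by projection. For the converse, complex conjugation produces a real $H'$--fixed point. The barycenter of its finite $H$--orbit is then fixed by $H$.

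Let $\fm:=\fp^\beta/\fn^\beta$. Let $\fb\subset\fm$ be the image of $\fp_\C$, and let $\ff\subset\fm$ be the image of $\alpha(\fk_\C)\cap\fp^\beta$. By \eqref{curv} and the definition of $\Gamma$, the space $\ff$ is a subalgebra. Moreover, $\ff+\fb=\fm$, and $\ff\cap\fb$ is the image of $\alpha(\fh_\C)$.

In the simply connected group with Lie algebra $\fg_\C$, take the parabolic subgroup with Lie algebra $\fp^\beta$, and let $\mathbf M$ be its quotient by the unipotent radical. Let $\mathbf B\subset\mathbf M$ be the parabolic subgroup with Lie algebra $\fb$. The flag variety $F:=\mathbf M/\mathbf B$ is simply connected. Its Picard group is generated by the line bundle of the fundamental weight $\varpi_\beta$. Put
$$\Delta_\beta:=\{g\mathbf B\in F:\ \ff+\Ad_g\fb\neq\fm\}.$$
This is a closed algebraic subset that misses the base point $o$. The group $H'$ acts on $\mathbf M$ by automorphisms that preserve $\mathbf B$, $\varpi_\beta$ and $\ff$. Hence it preserves $\Delta_\beta$.

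\begin{thm}\label{leaves}
Let $K$ be transitive and $\alpha_i\in\Gamma$.
\begin{enumerate}
\item $\alpha_i\in\Lm(K)$ if and only if $\Delta_\beta$ has a component of codimension one in $F$.
\item If $\om$ is normal and $\alpha_i\notin\Psi$, then $\alpha_i\in\Lm(K)$.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose first that the union $D$ of the components of codimension one is non--empty. It is the divisor of a regular function $\varphi$ on $\mathbf M$ satisfying
$$\varphi(gb)=\varphi(g)\varpi_\beta(b)^m,\qquad b\in\mathbf B,$$
for some $m>0$. We have $\varphi(1)\neq0$ because $o\notin D$. Since $F$ is compact, $\varphi$ is unique up to a constant factor. So the derivative of $\log\varphi$ at the identity is an $H'$--invariant linear form on $\fm$. Pull it back to $\fp^\beta$. Its restriction to $\fp_\C$ is $m\,d\varpi_\beta$, which is a non--zero multiple of $B(E_\beta,\cdot)$. After rescaling and dualizing by $B$, we obtain an $H'$--fixed point of $(E_\beta+\fp_{+,\C})/\fn^\beta$. This space maps equivariantly onto $\bA_\beta$. By \eqref{realcx} and Proposition \ref{crit}, $\alpha_i\in\Lm(K)$.

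Suppose now that $\Delta_\beta$ is empty or has codimension at least two. We show that $\alpha_i\notin\Lm(K)$ and, for normal $\om$, that $\alpha_i\in\Psi$. This will prove both claims.

The open set $\Omega:=F-\Delta_\beta$ is connected and simply connected. The connected Lie subgroup $\mathbf F\subset\mathbf M$ with Lie algebra $\ff$ preserves $\Omega$, and all its orbits there are open. Hence $\Omega=\mathbf F/\mathbf F_o$, and the stabilizer $\mathbf F_o$ is connected. Its Lie algebra is the image of $\alpha(\fh_\C)$.

Let $W$ be a complex affine space with a holomorphic affine action of $\mathbf B$, and let $y\in W$ be fixed by $\fh_\C$. Then $y$ is fixed by $\mathbf F_o$. So the rule $g\mathbf B\mapsto[g,y]$ for $g\in\mathbf F$ defines a holomorphic section of $\mathbf M\times_{\mathbf B}W$ over $\Omega$. By Hartogs' theorem,
\begin{equation}\label{hartogs}
\mathbf M\times_{\mathbf B}W\text{ has a holomorphic section over $F$ with value $y$ at }o.
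\end{equation}
We combine this with the Borel--Weil theorem in the following form. If $W$ is an irreducible $\mathbf B$--module with lowest weight $\nu$, and $\mathbf M\times_{\mathbf B}W$ has a non--zero holomorphic section, then $\nu(\beta^\vee)\leq0$.

First take $W=\bA_\beta$, on which $\fn^\beta$ acts trivially. If $H'$ fixed a point, \eqref{hartogs} would give a global section. Two global sections differ by a section of $\mathbf M\times_{\mathbf B}V_\beta$. This section is zero, because $V_\beta$ has lowest weight $\beta$. So the global section is unique and therefore $\mathbf M$--invariant. Its value at $o$ is then fixed by $\mathbf B$. This is impossible, since $\exp(V_\beta)$ acts by non--trivial translations. Hence $\alpha_i\notin\Lm(K)$.

Next let $\om$ be normal. Let $W$ be an irreducible summand of $H^2(\fg_-,\fg)_\C$ in which $\ka_H(u_0)$ has a non--zero component $y$. The algebra $\fp_+$ acts trivially on $W$, so $W$ is a $\mathbf B$--module, and $y$ is fixed by $\fh_\C$. In the notation of Appendix \ref{ApA}, the lowest weight of $W$ is $\delta-w(\mu+\delta)$. By \eqref{hartogs} and the Borel--Weil theorem,
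$$(\mu+\delta)(w^{-1}\beta^\vee)\geq\delta(\beta^\vee)=1.$$
So $w^{-1}\beta$ is a positive root. This holds for every component of $\ka_H(u_0)$, and Lemma \ref{psi} gives $\alpha_i\in\Psi$.
\end{proof}

By Lemma \ref{harm}, $\Psi\subset\Gamma$ for normal geometries. So part (1) also decides all the roots in $\Psi$, about which part (2) says nothing.

\begin{example}\label{exB}
Consider the non--flat geometry of \cite[Appendix B]{GZ}. It has $\fg=\mathfrak{sl}(6,\R)$, $\Xi=\{\alpha_1,\alpha_2,\alpha_5\}$, $\Phi=\emptyset$ and $\Psi=\{\alpha_2,\alpha_5\}$. The algebra $\fk$ contains two commuting $\mathfrak{sl}(2)$--triples $(e_j,h_j,f_j)$, $j=1,2$, given by its two lower diagonal blocks. The elements $e_1$, $e_2$ and $h_1+h_2$ lie in $\fh$. Thus $h_1+h_2=[e_1,f_1]+[e_2,f_2]$ lies in $\fh\cap[H,\fk]$. Since
$$\alpha(h_1+h_2)={\rm diag}(0,0,1,1,-1,-1),$$
the form $\lambda_5\circ\alpha$ does not vanish on it. Formula \eqref{formula} gives $\alpha_5\notin\Lm(K)$, in agreement with \cite{GZ}, although $\alpha_5\in\Gamma-\Phi$.
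\end{example}

\section{Parabolic geometries carrying invariant Weyl structures}\label{s6}

\begin{cor}\label{types}
Let $(\ba\to M,\om)$ be normal and let $K$ be transitive. Then $\Gamma=\Xi$, and hence $\Xi-\Psi\subset\Lm(K)$, in each of the following cases:
\begin{enumerate}
\item $\fp_\C$ is a Borel subalgebra;
\item integrable CR structures of hypersurface type and integrable Lagrangean contact structures;
\item path geometries (with involutive vertical distribution);
\item complex projective structures, with $\fg=\mathfrak{sl}(n+1,\C)$ and $n\geq2$, whose harmonic curvature is of type $(1,1)$.
\end{enumerate}
A non--flat geometry has a $K$--invariant Weyl structure in the CR case, in the Lagrangean contact case in dimension at least five, and in case (4). A path geometry has one if both components of $\ka_H$ are non--zero.
\end{cor}
\begin{proof}
In case (1), each $V_\beta$ is one--dimensional and Lemma \ref{harm}(1) applies. This includes the three--dimensional geometries in (2) and (3). In the other cases we use Lemma \ref{harm}(2) and the descriptions of $\ka_H$ in \cite[Sections 4.2.3, 4.2.4 and 4.4.3]{parabook}.

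In cases (2) and (4), $\fg_\C$ has two crossed roots $\beta$ and $\beta'$, and $\fp^\beta/\fp_\C\cong V_\beta^*$. After complexification, $\ka_H$ lies in $(V_\beta\wedge V_{\beta'})\otimes\fg_{0,\C}$. So both conditions of the lemma hold for both roots. If $\ka_H\neq0$, it has arguments in both $V_\beta^*$ and $V_{\beta'}^*$, so $\Psi=\emptyset$. For CR structures of any dimension, $\Xi$ is a single restricted root, so non--flatness gives $\Psi=\emptyset$ directly.

In case (3), $V_1$ is one--dimensional, so $\alpha_1\in\Gamma$. The two components of $\ka_H$ lie in $(V_1\wedge\fg_2)\otimes\fg_{-1}$ and in $(V_2\wedge\fg_2)\otimes\fg_0$. For $\beta=\alpha_2$ we have $\fp^\beta/\fp_\C\cong V_\beta^*$. The first component vanishes on insertion of $\fp^\beta$, and the second satisfies the conditions of the lemma. So $\alpha_2\in\Gamma$. In every dimension, the component with an argument in $V_i^*$ excludes $\alpha_i$ from $\Psi$.

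The claims now follow from Theorem \ref{leaves} and Corollary \ref{max}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CR}]
Apply Corollary \ref{types} to $K=\Aut(\ba,\om)$, and choose $u_0$ in the invariant $\Xi$--reduction. Then $\iota(H)\subset G_0$. In the normal coordinates given by $u_0$, see \cite[Section 5.1.12]{parabook}, an element $h\in H$ acts as the linear map $\Ad_{\iota(h)}|_{\fg_-}$.
\end{proof}

\appendix

\section{Facts about the harmonic curvature}\label{ApA}

Here $\om$ is normal, and we view $\ka_H$ as a function with values in the kernel of the Kostant Laplacian in $\wedge^2\fp_+\otimes\fg$. Let $\delta$ be half the sum of the positive roots of $\fg_\C$.

By Kostant's theorem \cite[Section 3.3]{parabook}, the complexified kernel is a multiplicity free sum of irreducible $\fg_{0,\C}$--modules. Each of them is given by the highest root $\mu$ of a simple ideal of $\fg_\C$ and by a Weyl group element $w$ of length two such that $w^{-1}$ maps all uncrossed simple roots to positive roots. Its lowest weight is $\delta-w(\mu+\delta)$. A lowest weight vector is $X^{\gamma_1}\wedge X^{\gamma_2}\otimes X^{-w\mu}$, where $X^\gamma$ denotes a root vector and $\gamma_1,\gamma_2$ are the positive roots that $w^{-1}$ makes negative.

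\begin{lem}\label{psi}
Let the geometry be homogeneous and let $\beta$ lie over $\alpha_i$. If $w^{-1}\beta$ is positive for every non--zero component of $\ka_H(u_0)$, then $\alpha_i\in\Psi$.
\end{lem}
\begin{proof}
Let $\fq\supset\fp_\C$ be parabolic. The module given by $w$ vanishes on insertion of $\fq$ if and only if $\gamma_1$ and $\gamma_2$ are roots of the nilradical of $\fq$. This holds if and only if $w^{-1}$ maps the simple roots of the Levi factor of $\fq$ to positive roots.

So $\ka_H(u_0)$ vanishes on insertion of $\fp^\beta$. Being real, it also vanishes on insertion of the conjugate of $\fp^\beta$. By the same criterion, it vanishes on insertion of $\fp_{\Xi-\{\alpha_i\}}$ and of $\fp_{\Xi-\Psi}$ together, and hence of $\fp_{\Xi-(\Psi\cup\{\alpha_i\})}$. This property is $G_0$--invariant, so it holds at all points by homogeneity.
\end{proof}

To pass from $\ka_H$ to $\ka$, we use the following result of \v Cap \cite[Section 3.2]{Cap}. For $\varphi,\psi\in\wedge^2\fp_+\otimes\fg$, let $i_\varphi\psi$ be the alternation of $(X,Y,Z)\mapsto\psi(\varphi(X,Y),Z)$. Let $\bE\subset\ker\partial^*$ be a $P$--submodule such that $\partial^*(i_\varphi\psi)\in\bE$ for all $\varphi,\psi\in\bE$. If $\ka_H$ has values in $\bE$, then so does $\ka$. Conditions close to (2) below are studied by \v Cap and Sou\v cek in \cite{CS}.

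\begin{lem}\label{harm}
Each of the following conditions, imposed for the roots $\beta$ over $\alpha_i$, implies $\alpha_i\in\Gamma$.
\begin{enumerate}
\item $\dim V_\beta=1$.
\item $\ka_H(\fp^\beta,\fp^\beta)=0$ and $\ka_H(\fp^\beta,\fg_\C)\subset\fp^\beta$.
\end{enumerate}
\end{lem}
\begin{proof}
In case (1), $\fp^\beta/\fp_\C$ is one--dimensional, so $\ka(\fp^\beta,\fp^\beta)=0$. In case (2), put
$$\bE^r:=\wedge^r\fn^\beta\otimes\fg_\C+(\wedge^{r-1}\fn^\beta\wedge\fp_{+,\C})\otimes\fp^\beta.$$
These are the $r$--forms that vanish if two arguments lie in $\fp^\beta$ and that take values in $\fp^\beta$ if one argument does. We claim that $i_\varphi\psi\in\bE^3$ for $\varphi,\psi\in\bE^2$. If $X\in\fp^\beta$, then each term of the alternation has an argument of $\psi$ in $\fp^\beta$, namely $X$ or $\varphi(X,\cdot)$. If also $Y\in\fp^\beta$, then each term contains either $\varphi(X,Y)=0$ or two arguments of $\psi$ in $\fp^\beta$. This proves the claim.

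The operator $\partial^*$ is a signed sum of terms in which one factor from $\fp_+$ is bracketed with another such factor or with the value. Since $[\fp_{+,\C},\fn^\beta]\subset\fn^\beta$ and $[\fp_{+,\C},\fp^\beta]\subset\fp^\beta$, it maps $\bE^3$ to $\bE^2$.

Let $\bE$ be the space of real elements of $\bE^2\cap\ker\partial^*$. These elements satisfy the same conditions for the conjugate root, so $\bE$ is a $P$--submodule. \v Cap's result shows that $\ka$ has values in $\bE$. In particular, $\ka(\fp^\beta,\fp^\beta)=0$.
\end{proof}

\end{document}
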